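\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\BR}{\mathit{BR}}
\newcommand{\BCE}{\mathit{BCE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\vlow}{\underline{v}}
\newcommand{\vhigh}{\bar{v}}

\title{\bf A Short Proof of the Characterization of\\ Rational Inattention in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{DR} determine which outcomes and payoffs can arise in a finite game when
players acquire information flexibly and pay strictly more for better
information. We give a short, self-contained proof of their characterization.
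Necessity follows from one family of deviations. Sufficiency follows from one
explicit cost function, which multiplies the payoff lost by using a coarser
signal with a factor that decreases in mutual information. The argument treats
any number of players and all attainable payoffs at once. We also give an
elementary proof of their genericity theorem.
\end{abstract}

\section{Introduction}

Models of rational inattention \citep{Sims} let agents decide what to learn,
and their conclusions depend on what learning is assumed to cost. Because
these costs are seldom observed, one would like to know which conclusions hold
for every reasonable specification. \citet{DR} answer this question for finite
games. An outcome can arise if and only if it is \emph{obedient}, so that each
action is optimal given the belief it conveys, and \emph{separated}, so that
no action is optimal at two distinct such beliefs. A player's net payoff can
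be anything from what she could secure without information up to what she
would earn if her information were free, the upper end being excluded when the
two differ. This paper gives a short proof of that theorem.

The main task is to find costs that support a given outcome and payoff. The
obstacle is already visible with one player.

\begin{example}\label{ex:guess}
An agent guesses which of two equally likely states has occurred, and earns
$1$ if she is right and $0$ otherwise. According to the theorem, there is a
cost function under which she learns the state and yet nets only $1/2$, the
payoff from guessing blindly.

Two natural candidates fail. Let $\eta$ be the experiment that reveals the
state half of the time and otherwise returns a blank. Let $\eta'$ replace the
blank by a coin flip, so that it names the true state with probability $3/4$.
Both experiments let the agent earn $3/4$, although $\eta'$ is strictly less
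informative. If every experiment is priced at its value to the agent, she is
willing to learn the state, but $\eta$ and $\eta'$ cost the same, so costs are
not strictly monotone. If prices are proportional to mutual information, with
full revelation costing $1/2$, then costs are strictly monotone, but she
prefers $\eta'$, which nets about $0.66$.
\end{example}

The first candidate has the right incentives, and the second has the right
monotonicity. A product of the two ingredients has both. Start from the
experiment a player is meant to buy. For a garbling $\eta$ of it, let
$L(\eta)$ be the gross payoff she loses by switching to $\eta$, and let
$M(\eta)$ be the mutual information between the state and the signal of
$\eta$. With $\xi^0$ denoting an uninformative experiment and
$\lambda\in(0,1]$, set
\begin{equation}\label{eq:cost}
C(\eta)=\lambda\Big[L(\xi^0)-L(\eta)\,e^{-M(\eta)}\Big].
\end{equation}
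Switching to $\eta$ saves $\lambda L(\eta)e^{-M(\eta)}$, which never exceeds
the loss $L(\eta)$. Separation makes $L$ positive on every strict garbling,
and so the product inherits strict monotonicity from $M$. Varying $\lambda$
traces out all the payoffs in the theorem.

\addtocounter{example}{-1}
\begin{example}[Continued]
With $\lambda=1$, formula \eqref{eq:cost} charges $1/2$ for full revelation,
about $0.32$ for $\eta$, and about $0.28$ for $\eta'$. The prices are strictly
ranked, and the net payoffs are $1/2$, about $0.43$, and about $0.47$.
\end{example}

The converse is equally brief. A player can always buy a signal that merely
tells her a best response to the belief conveyed by her equilibrium action.
Doing so cannot lower her gross payoff and cannot raise her cost. In
equilibrium, therefore, it changes neither. The first equality is obedience,
and the second gives separation.

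Our main result is this proof of Theorem~\ref{thm:main}. Its only outside
input is the textbook fact that conditioning reduces entropy. As a complement,
we prove the second theorem of \citet{DR}, that separated outcomes are
generically dense among obedient ones, using Cramer's rule and the
Cauchy--Schwarz inequality (Theorem~\ref{thm:generic}).

\paragraph{Related literature.}
The model and the characterization are due to \citet{DR}, who build on the
Bayes correlated equilibrium of \citet{BM}. The separation condition comes
from \citet{Denti}, who obtains a one-agent version of the characterization of
outcomes. The proof in \citet{DR} is the only one we know for
Theorem~\ref{thm:main}. It imports Denti's result, extends it to priors without
full support and to other payoffs, transfers it to signals in a game, and then
translates between signals and recommendations in both directions. This
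occupies their Lemmas 2--11, some of which also serve their analysis of
vanishing costs. We use none of these lemmas. In particular, we need no
one-agent characterization and no description of which information structures
can arise in equilibrium.\footnote{Numbering refers to the June 2023 version of
\citet{DR}. We describe Denti's result as it is stated in their Lemma 3. We
have not compared the cost function in his proof with \eqref{eq:cost}, and
claim no priority for the formula in the one-agent case.}

We do keep several of their ideas. They explain separation informally by
merging two recommendations, and our necessity argument turns that explanation
into the proof. The strategies in our sufficiency argument, which pool
recommendations that convey the same belief, are their canonical ones. Their
online appendix prices information at a fraction of its value, which is
\eqref{eq:cost} without the exponential factor and is only weakly monotone;
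\citet{CD} also rationalize behavior with weakly monotone costs. Mutual
information is the standard cost in rational inattention \citep{Sims,MM}.

For genericity, \citet{DR} perturb payoffs by an inductive
separating-hyperplane construction, and then appeal to the Tarski--Seidenberg
theorem and the generic continuity of semi-algebraic correspondences
\citep{BZ}. Our proof keeps their two-part plan and simplifies each part with
known tools. Defining genericity through the minors of the constraint matrix
follows \citet{BHP}. In games without payoff uncertainty, \citet{DHP} combine
that definition with an inductive perturbation to show that certain incentive
constraints cannot bind, and we reason in the same way. Our perturbation is
instead a scoring rule. \citet{KRV} and \citet{AK} study which distributions
are strict correlated equilibria of some game, a question that scoring rules
answer.

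\section{Setup}

We work in the model of \citet{DR}, which we now recall.

\paragraph{Base Game.}
A base game consists of a finite set of players $I$, a finite set of payoff
states $\Theta$ with a full-support prior $\pi$, and, for each player $i$, a
finite action set $A_i$ and a utility function $u_i:A\times\Theta\to\R$, where
$A=\prod_iA_i$.

\paragraph{Information Technologies.}
A technology specifies a finite set $Z$ and a kernel
$\zeta:\Theta\to\Delta(Z)$. The \textbf{state} $\omega=(z,\theta)$ has
probability $\zeta(z|\theta)\pi(\theta)$. For each player $i$, the technology
also specifies a finite signal set $X_i$, larger in cardinality than both
$A_i$ and $Z\times\Theta$; a set $\Ex_i$ of feasible \textbf{experiments}
$\xi_i:Z\times\Theta\to\Delta(X_i)$; and a cost function $C_i:\Ex_i\to\R_+$
that vanishes at some feasible experiment.

\paragraph{Information Acquisition Games.}
Each player $i$ covertly selects an experiment $\xi_i\in\Ex_i$ and a plan
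$\sigma_i:X_i\to\Delta(A_i)$. Her signal $x_i$ is drawn from
$\xi_i(\cdot|\omega)$ and her action $a_i$ from $\sigma_i(\cdot|x_i)$. Given
$\omega$, these draws are independent across players. Her gross payoff is
$\E\,u_i(a,\theta)$, and her net payoff subtracts $C_i(\xi_i)$. An equilibrium
is a Nash equilibrium for the net payoffs.

\paragraph{Equilibrium Predictions.}
The \textbf{outcome} of an equilibrium is the distribution $p$ of
$(a,\theta)$, and its \textbf{value} is the vector $v$ of net payoffs. More
generally, an outcome is any $p\in\Delta(A\times\Theta)$ with marginal $\pi$
on $\Theta$.

\paragraph{Blackwell order.}
For two experiments of player $i$, write $\xi\succsim\eta$, and call $\eta$ a
\textbf{garbling} of $\xi$, if some kernel $g:X_i\to\Delta(X_i)$ satisfies
$\eta(y|\omega)=\sum_xg(y|x)\xi(x|\omega)$ for all $y$ and all states $\omega$
of positive probability \citep{Blackwell}. Write $\xi\succ\eta$ if, in
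addition, $\eta\not\succsim\xi$. We let $\xi^0$ be an experiment that always
sends the same signal; it is a garbling of every experiment.

\paragraph{Rational Inattention.}
The set $\Ex_i$ is \textbf{flexible} if it contains all garblings of its
elements. A real function $C$ of experiments is \textbf{monotone} if
$\xi\succsim\eta$ implies $C(\xi)\geq C(\eta)$, and $\xi\succ\eta$ implies
$C(\xi)>C(\eta)$. In a \textbf{rational-inattention technology}, every $\Ex_i$
is flexible and every $C_i$ is monotone.

\section{A Characterization of Rational Inattention}

Given an outcome $p$, let $p(a_i)$ be the probability of action $a_i$, and let
$\supp_i(p)$ collect the actions of player $i$ with $p(a_i)>0$. Each such
action conveys a belief $p_{a_i}\in\Delta(A_{-i}\times\Theta)$, the
conditional distribution of $(a_{-i},\theta)$ given $a_i$. For any belief
$\mu$, write $u_i(b_i,\mu)$ for the expected utility of action $b_i$, and
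$\BR(\mu)$ for the set of actions that maximize it.

The outcome $p$ is \textbf{obedient}, or a \textbf{Bayes correlated
equilibrium} (BCE), if $a_i\in\BR(p_{a_i})$ for all $i$ and
$a_i\in\supp_i(p)$. It is \textbf{separated} if, for all $i$ and
$a_i,b_i\in\supp_i(p)$,
\[
\BR(p_{a_i})\cap\BR(p_{b_i})\neq\varnothing
\quad\text{implies}\quad p_{a_i}=p_{b_i}.
\]
Player $i$'s \textbf{gross value} and \textbf{uninformed value} are
\[
\vhigh_i(p)=\sum_{a,\theta}u_i(a,\theta)\,p(a,\theta),
\qquad
\vlow_i(p)=\max_{b_i\in A_i}\sum_{a,\theta}u_i(b_i,a_{-i},\theta)\,p(a,\theta).
\]

\begin{theorem}[\citealp{DR}, Theorem 1]\label{thm:main}
In any base game, a pair $(p,v)$ is the outcome and value of an equilibrium
under some rational-inattention technology if and only if
\begin{enumerate}
\item[(i)] $p$ is a separated BCE, and
\item[(ii)] each player $i$ has either $\vlow_i(p)\leq v_i<\vhigh_i(p)$ or
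$\vlow_i(p)=v_i=\vhigh_i(p)$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:main} contains the proof. For necessity, we let a player
replace her action $a_i$ by $f(a_i)$, for some map $f$, and pay only for
learning $f(a_i)$. When $f$ selects best responses, this deviation cannot save
her any cost, so it cannot discard any information. Hence $f$ can merge only
actions that convey the same belief.

For sufficiency, we let $z$ be a profile of recommendations drawn from $p$,
and have each player observe only the belief that her recommendation conveys.
By separation, a best response to that belief identifies the belief. Thus a
garbling that loses no payoff loses no information. This is the property that
makes \eqref{eq:cost} monotone.

The theorem remains true if all experiments are required to be feasible, as
\citet{DR} also show. We verify this at the end of Appendix~\ref{app:main}.

\section{Generic Environments}

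Now hold $I$, $\Theta$, $\pi$, and $A$ fixed, and let the utility profile $u$
range over $\R^{I\times A\times\Theta}$. Write $\BCE(u)$ for the polytope of
obedient outcomes. A property is \textbf{generic} if it holds outside a closed
set of Lebesgue measure zero.

\begin{theorem}\label{thm:generic}
For generic $u$, every outcome in the relative interior of $\BCE(u)$ is
separated. In particular, separated BCEs are generically dense in $\BCE(u)$.
\end{theorem}

The second sentence is Theorem 2 of \citet{DR}. The proof, in
Appendix~\ref{app:generic}, has two parts. Generically, a small change in $u$
cannot loosen an obedience constraint that binds on all of $\BCE(u)$. But a
small reward for reporting one's belief does loosen every constraint that
could be responsible for a failure of separation.

\section{Conclusion}

Obedience and separation say that a signal can be chosen whose every strict
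garbling is strictly less valuable. Once this is recognized, the loss in value
itself supplies a supporting cost function, and multiplying it by a strictly
decreasing index of information breaks the ties that monotonicity forbids.

\appendix
\bigskip
\begin{center}\Large\bf Appendix\end{center}

\section{Preliminary results}

Let $H$ denote Shannon entropy. For an experiment $\xi$ with signal $x$, put
$M(\xi)=H(\omega)-H(\omega|x)$, so that $M\geq0$ and $M(\xi^0)=0$. We use the
following standard fact \citep[Section 2.6]{CT}: for random variables with
finitely many values, $H(\omega|y)\geq H(\omega|x,y)$, with equality if and
only if $\omega$ and $x$ are independent given $y$. The next lemma is the
familiar data-processing inequality, together with its equality case.

\begin{lemma}\label{lem:dpi}
Let $\xi\succsim\eta$, and generate the signal $y$ of $\eta$ by garbling the
signal $x$ of $\xi$. Then $M(\xi)\geq M(\eta)$, and the following are
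equivalent: (a) $\eta\succsim\xi$; (b) $M(\xi)=M(\eta)$; (c) $\omega$ and $x$
are independent given $y$. In particular, $M$ is monotone.
\end{lemma}

\begin{proof}
Since $\omega$ and $y$ are independent given $x$, we have
$M(\xi)-M(\eta)=H(\omega|y)-H(\omega|x,y)$. This yields the inequality and the
equivalence of (b) and (c). Exchanging $\xi$ and $\eta$ in the inequality
shows that (a) implies (b). Under (c),
$\Pr(x|\omega)=\sum_y\Pr(x|y)\Pr(y|\omega)$, so the kernel $\Pr(x|y)$, defined
arbitrarily at null $y$, garbles $\eta$ into $\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Whatever strategy player $i$ uses, her signal and action are independent of
$(a_{-i},\theta)$ given $\omega$. Two consequences are used below. Her
posterior about $\omega$ determines her belief about $(a_{-i},\theta)$. And,
to evaluate a deviation to a garbling, we may generate the new signal from the
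original one using independent noise.

\subsection{Necessity}

Take an equilibrium $(\xi_j,\sigma_j)_{j\in I}$ with outcome $p$ and value
$v$, and fix a player $i$. Identify $A_i$ with a subset of $X_i$. For
$f:A_i\to A_i$, let $\xi^f$ be the experiment whose signal is distributed, in
each state, as $f(a_i)$, where $a_i$ is her equilibrium action. Then
$\xi_i\succsim\xi^{\mathrm{id}}\succsim\xi^f$, so these experiments are
feasible and $C_i(\xi_i)\geq C_i(\xi^{\mathrm{id}})\geq C_i(\xi^f)$. Buying
$\xi^f$ and playing its signal is not a profitable deviation. Hence
\begin{equation}\label{eq:dev}
\sum_{a_i\in\supp_i(p)}p(a_i)\big[u_i(f(a_i),p_{a_i})-u_i(a_i,p_{a_i})\big]
\;\leq\;C_i(\xi^f)-C_i(\xi_i)\;\leq\;0.
\end{equation}

Let $f$ be any map with $f(a_i)\in\BR(p_{a_i})$ for all $a_i\in\supp_i(p)$.
Every term of the sum in \eqref{eq:dev} is then nonnegative, so every term is
zero. This is obedience. It also follows that
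$C_i(\xi^f)=C_i(\xi^{\mathrm{id}})$, and so $\xi^f\succsim\xi^{\mathrm{id}}$
by monotonicity. By Lemma~\ref{lem:dpi}, $\omega$ and $a_i$ are independent
given $f(a_i)$. Thus actions in $\supp_i(p)$ with the same image under $f$
induce the same posterior about $\omega$, and hence the same belief about
$(a_{-i},\theta)$. If $\BR(p_{a_i})$ meets $\BR(p_{b_i})$, we can choose $f$
with $f(a_i)=f(b_i)$, and so $p_{a_i}=p_{b_i}$. This proves (i).

The experiment $\xi^0$ is a garbling of a free experiment, so it is feasible
and free. Therefore $\vlow_i(p)\leq v_i=\vhigh_i(p)-C_i(\xi_i)\leq\vhigh_i(p)$.
If $v_i=\vhigh_i(p)$, then $C_i(\xi_i)=0$, and monotonicity gives
$\xi^0\succsim\xi_i$. In that case $a_i$ is independent of $(a_{-i},\theta)$,
whence $\vhigh_i(p)\leq\vlow_i(p)$. This proves (ii).\qed

\subsection{Sufficiency}

Let $(p,v)$ satisfy (i) and (ii). By (ii), for each $i$ there is
$\lambda_i\in(0,1]$ such that
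$v_i=\vhigh_i(p)-\lambda_i\big(\vhigh_i(p)-\vlow_i(p)\big)$.

\paragraph{Step 1: strategies.}
Let $Z=\prod_i\supp_i(p)$ and $\zeta(z|\theta)=p(z,\theta)/\pi(\theta)$, so
that $(z,\theta)$ has distribution $p$. Let
$B_i=\{p_{a_i}:a_i\in\supp_i(p)\}$, and let $X_i$ be a sufficiently large
finite set containing $B_i$. For $\mu\in B_i$, let $[\mu]$ be the class of
actions $a_i\in\supp_i(p)$ with $p_{a_i}=\mu$, and let $p([\mu])$ be its total
probability. In state $(z,\theta)$, the experiment $\xi_i$ sends the signal
$p_{z_i}$. After a signal $\mu\in B_i$, the plan $\sigma_i$ plays each
$a_i\in[\mu]$ with probability $p(a_i)/p([\mu])$; elsewhere it is arbitrary.

Under these strategies, $a$ is obtained from $z$ by redrawing the coordinates
within their classes, one at a time. Each redraw preserves the distribution
$p$, because for $a_i\in[\mu]$,
\[
\sum_{z_i\in[\mu]}p(z_i,a_{-i},\theta)\,\frac{p(a_i)}{p([\mu])}
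=\mu(a_{-i},\theta)\,p(a_i)=p(a_i,a_{-i},\theta).
\]
So the outcome is $p$. Moreover $x_i=p_{z_i}=p_{a_i}$, and so, conditional on
$x_i=\mu$, the pair $(a_{-i},\theta)$ has distribution $\mu$.

\paragraph{Step 2: strict garblings lose payoff.}
Fix $i$, and hold the other players to these strategies. Let $\Ex_i$ be the
set of garblings of $\xi_i$, which is flexible. For $\eta\in\Ex_i$, let
$\vhigh_i(p)-L(\eta)$ be the highest gross payoff that $i$ can obtain with
$\eta$. Then $L(\xi^0)=\vhigh_i(p)-\vlow_i(p)$. Also, $\eta\succsim\eta'$
implies $L(\eta)\leq L(\eta')$, since a player can garble her own signal.

Generate the signal of $\eta$ by garbling $x_i$, and let $b_i$ be the action
that an optimal plan then takes. Given $x_i$, this action is independent of
$(a_{-i},\theta)$. By obedience,
$\vhigh_i(p)=\E\max_{c_i}u_i(c_i,x_i)$. Hence
\[
L(\eta)=\E\Big[\max_{c_i}u_i(c_i,x_i)-u_i(b_i,x_i)\Big]\geq0.
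\]
In particular $L(\xi_i)=0$, because $(\xi_i,\sigma_i)$ earns $\vhigh_i(p)$.
Suppose $L(\eta)=0$. Then $b_i\in\BR(x_i)$ with probability one. By
separation, the sets $\BR(\mu)$ for $\mu\in B_i$ are pairwise disjoint, so
$x_i$ is, with probability one, a function of $b_i$. The plan followed by this
function garbles $\eta$ into $\xi_i$. We conclude that
\begin{equation}\label{eq:loss}
\xi_i\succ\eta\quad\text{implies}\quad L(\eta)>0.
\end{equation}

\paragraph{Step 3: costs.}
Define $C_i$ on $\Ex_i$ by \eqref{eq:cost}, with $\lambda=\lambda_i$. Both $L$
and $e^{-M}$ are nonnegative and weakly decreasing in the Blackwell order, so
$C_i$ is weakly increasing. As $C_i(\xi^0)=0$, it is nonnegative. If
$\eta\succ\eta'$ in $\Ex_i$, then $\xi_i\succ\eta'$, so \eqref{eq:loss} and
Lemma~\ref{lem:dpi} give
\[
L(\eta')\,e^{-M(\eta')}>L(\eta')\,e^{-M(\eta)}\geq L(\eta)\,e^{-M(\eta)}.
\]
Thus $C_i$ is monotone. Finally, the best net payoff from any $\eta\in\Ex_i$ is
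\[
\vhigh_i(p)-L(\eta)-C_i(\eta)
=v_i-L(\eta)\big(1-\lambda_ie^{-M(\eta)}\big)\leq v_i,
\]
while $(\xi_i,\sigma_i)$ nets exactly $v_i$. So the strategies of Step 1 form
an equilibrium with outcome $p$ and value $v$.\qed

\paragraph{Making all experiments feasible.}
As in \citet[Lemma 4]{DR}, it suffices to add a fixed charge. Take
$K>\max u_i-\min u_i$, and let each $\eta\notin\Ex_i$ cost $K+M(\eta)$. Costs
on $\Ex_i$ are at most $L(\xi^0)<K$, and no added experiment is a garbling of
one in $\Ex_i$. Since $M$ is monotone, so is the extended cost function. The
added experiments net less than $\min u_i\leq v_i$, so the equilibrium
survives.

\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}

The BCEs of $u$ are the outcomes $p$ at which, for all $i$ and
$a_i,b_i\in A_i$,
\[
D_{a_ib_i}(u,p):=\sum_{a_{-i},\theta}
\big[u_i(a_i,a_{-i},\theta)-u_i(b_i,a_{-i},\theta)\big]\,p(a_i,a_{-i},\theta)\geq0.
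\]

\paragraph{Step 1: slack constraints.}
Introduce a variable $s_{a_ib_i}$ for each of these inequalities. Then
$\BCE(u)$ is affinely isomorphic to the polytope
$Q(u)=\{y=(p,s)\geq0:N(u)y=d\}$, whose equations are
$\sum_ap(a,\theta)=\pi(\theta)$ and $D_{a_ib_i}(u,p)-s_{a_ib_i}=0$. The vector
$d$ is constant, and the matrix $N(u)$ is affine in $u$. Its rows, say $m$ in
number, are linearly independent: each equation of the second kind has its own
slack variable, and those of the first kind involve disjoint sets of
variables. Let $F(u)$ be the product of those $m\times m$ minors of
$(N(u)\mid d)$ that are not identically zero in $u$. This is a nonzero
polynomial, so its zero set is closed and has measure zero.

Fix $u$ with $F(u)\neq0$. For all $u'$ near $u$, each minor has the same sign
(positive, negative, or zero) at $u'$ as at $u$. A vertex of $Q(u')$ is the
solution of $N(u')y=d$ that vanishes outside some $m$ independent columns. By
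Cramer's rule, the signs of its coordinates are determined by those of the
minors. The same columns therefore give a point of $Q(u)$ with the same
positive coordinates. Now, a nonnegative affine function on a polytope that is
positive somewhere is positive at a vertex, and is also positive throughout
the relative interior. Hence, for $p$ in the relative interior of $\BCE(u)$
and $u'$ near $u$,
\begin{equation}\label{eq:slack}
D_{a_ib_i}(u',q)>0\text{ for some }q\in\BCE(u')
\quad\text{implies}\quad D_{a_ib_i}(u,p)>0.
\end{equation}

\paragraph{Step 2: a perturbation.}
Fix such a $p$. Using the Euclidean norm, let $g_{a_i}=p_{a_i}/\|p_{a_i}\|$
for $a_i\in\supp_i(p)$, and let $g_{a_i}=0$ otherwise; this is the spherical
scoring rule. For small $\epsilon>0$, put
$u'_i(a,\theta)=u_i(a,\theta)+\epsilon g_{a_i}(a_{-i},\theta)$. If
$a_i\notin\supp_i(p)$, then $D_{a_ib_i}(u',p)=0$. Otherwise,
\[
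D_{a_ib_i}(u',p)=D_{a_ib_i}(u,p)
+\epsilon\,p(a_i)\big(\|p_{a_i}\|-g_{b_i}\cdot p_{a_i}\big).
\]
By Cauchy--Schwarz, the last term is nonnegative, and it is positive unless
$b_i\in\supp_i(p)$ and $p_{b_i}=p_{a_i}$. In particular, $p\in\BCE(u')$.

Let $a_i\in\supp_i(p)$, and let $b_i$ be a best response to $p_{a_i}$ under
$u$. Then $D_{a_ib_i}(u,p)=0$. By \eqref{eq:slack} with $q=p$, the last term
above must vanish, so $b_i\in\supp_i(p)$ and $p_{b_i}=p_{a_i}$. Consequently,
two actions in $\supp_i(p)$ whose beliefs share a best response $b_i$ both
convey the belief $p_{b_i}$. Thus $p$ is separated. Density follows because a
polytope is the closure of its relative interior.\qed

\end{document}
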